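\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Optimal Concentration Inequalities for the Empirical Distribution:\\ The Exact Order of the Kullback--Leibler Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case probability that the Kullback--Leibler (KL) divergence between the empirical and the true distribution exceeds a threshold $\epsilon$. Our upper and lower bounds agree up to a universal constant factor for every sample size $n$, every alphabet size $k\ge 6$ and every $\epsilon>0$. We also find, for all $n$ and $k$ and again up to a universal constant, the best prefactor in the method of types bound. It has order $n^{(k-3)/2}$ for fixed $k\ge4$ and order $\sqrt{\log n}$ for $k=3$. These results sharpen the main inequality of Mardia, Jiao, T\'anczos, Nowak and Weissman, correct it for large alphabets, and show that their conjectured prefactor fails for every $k\ge3$.
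\end{abstract}

\tableofcontents

\section{Introduction and main results}

Tail bounds for the empirical KL divergence calibrate likelihood ratio tests, give confidence regions for a discrete distribution, and underlie Sanov's theorem. In these uses the distribution is often unknown and the alphabet may be large, so one wants a bound that is uniform in the distribution and accurate in the alphabet size. This paper identifies the best such bound.

Let $\mathcal M_k$ be the set of distributions $P=(p_1,\dots,p_k)$ with positive entries, and let $\hat P_{n,k}$ be the empirical distribution of $n$ i.i.d.\ samples from $P$. With natural logarithms, define
\[
D(\hat P_{n,k}\|P)\triangleq\sum_{i=1}^k\hat p_i\log\frac{\hat p_i}{p_i},\qquad
T(n,k,\epsilon)\triangleq\sup_{P\in\mathcal M_k}\PP\big(D(\hat P_{n,k}\|P)\ge\epsilon\big).
\]
The method of types \cite{Csi98} gives
\begin{equation}\label{eq:form}
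T(n,k,\epsilon)\le f(n,k)\,e^{-n\epsilon}\quad\text{for all }\epsilon>0
\end{equation}
with $f(n,k)=\binom{n+k-1}{k-1}$. We write $f^*(n,k)$ for the smallest valid prefactor.

\begin{example}\label{ex}
For a binary alphabet $f^*(n,2)=2$ \cite[Example 1]{MJT18}. At the other extreme, let $P$ be uniform and $k>n$. At most $n$ symbols are observed, so $D(\hat P_{n,k}\|P)\ge\log(k/n)$ always. Hence $f^*(n,k)\ge(k/n)^n$.
\end{example}

Mardia, Jiao, T\'anczos, Nowak and Weissman \cite[Theorem 3]{MJT18} gave a prefactor of order $n^{(k-2)/2}$ for fixed $k$, and conjectured that $2(1+\frac{k-1}n)^n$ suffices. Agrawal \cite{Agr20} proved $T\le(en\epsilon/(k-1))^{k-1}e^{-n\epsilon}$ for $n\epsilon>k-1$. Guo and Richardson \cite{GR21} refined this Chernoff bound, and expected that a prefactor bounded in $n$ would be found. Concentration around the mean is treated in \cite{BP21,Agr22}. On the asymptotic side, the order $n^{(k-3)/2}e^{-n\epsilon}$ for fixed $k$, fixed $P$ and small fixed $\epsilon$ goes back to Hoeffding \cite{Hoe65}. Growing alphabets are studied in \cite{Kal85,Mir20} under conditions on $P$ and $\epsilon$.

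Our first result determines $f^*$. Let $y\in(0,1)$ solve $n(1-y)^2=ky$, and put
\begin{equation}\label{eq:Z}
Z(n,k)\triangleq\big(ye^{1-y}\big)^{-n}(1-y)^{-k}.
\end{equation}

\begin{theorem}\label{thm:pre}
For all $n\ge1$ and $k\ge4$, with universal implied constants,
\[
f^*(n,k)\asymp\frac{Z(n,k)}{\sqrt{1+n/k}\,\big(1+n/\sqrt k\big)}.
\]
For three symbols, $f^*(n,3)\asymp\sqrt{\log(n+1)}$.
\end{theorem}

Thus the best threshold $\epsilon_{\rm thresh}=\frac1n\log f^*(n,k)$ at which \eqref{eq:form} becomes informative is known to within $O(1/n)$, uniformly in $k$. The prefactor is unbounded in $n$ for every $k\ge3$, which disproves \cite[Conjecture 1]{MJT18} for each such $k$. For $k\ge4$ unboundedness is already visible in the $\chi^2_{k-1}$ limit. For $k=3$ the limiting tail is exactly $e^{-n\epsilon}$, and the growth comes from types near the boundary of the simplex.

Section~\ref{sec:main} states our main result, which gives the order of $T$ itself. Section~\ref{sec:comp} compares it with earlier bounds, Section~\ref{sec:L1} treats $L_1$ deviations, and Section~\ref{sec:fut} lists what remains open. The proofs are in Appendices~\ref{app:main} and~\ref{app:pre}, with auxiliary lemmas in Appendix~\ref{app:aux}.

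Notation: $c$ and $C$ are positive universal constants that may change between occurrences. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. For real $x$, $\|x\|$ is the distance from $x$ to $2\pi\mathbb Z$.

\subsection{The Kullback--Leibler tail at every threshold}\label{sec:main}

Put $t=n\epsilon$, $N=\min(t,n)$ and $h(x,\nu)=x\log(x/\nu)-x+\nu$. For $0\le\lambda\le1$ and $\theta\ge0$, define
\[
\Phi(\lambda,\theta)\triangleq\sup_{\nu>0}\ \E_{X\sim\mathsf{Poi}(\nu)}\,e^{\lambda h(X,\nu)-\theta X},\qquad
J_t(\lambda,\theta)\triangleq\lambda t-\theta n-k\log\Phi(\lambda,\theta).
\]
The function $\Phi$ does not involve $n$, $k$ or $\epsilon$. It is log-convex, lower semicontinuous and at least $1$. So $J_t$ is a concave function of two variables and attains its maximum.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\epsilon>0$. Let $(\lambda,\theta)$ be any maximizer of $J_t$, let $I$ be the maximum, and set
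\[
\Psi\triangleq\frac{e^{-I}}{\sqrt{1+N/k}\,\big(1+\lambda N/\sqrt k\big)},\qquad
R\triangleq\sqrt{1+\min\Big(\frac{\epsilon}{\sqrt k},\frac nk\Big)}.
\]
Then, with universal implied constants,
\[
\boxed{T(n,k,\epsilon)\asymp\Psi/R\quad\text{for all }k\ge6.}
\]
For $k\in\{4,5\}$ we have $\Psi/R\lesssim T(n,k,\epsilon)\lesssim\Psi$, and the two sides match when $\epsilon\lesssim1$. In all cases the lower bound is attained by a distribution of the form $(p,\dots,p,1-(k-1)p)$.
\end{theorem}

The proof gives closed forms in the following ranges.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Parameter range & Order of $T(n,k,\epsilon)$\\ \hline\hline
$4\le k\lesssim1$,\quad $\epsilon\le1$ & $(1+n\epsilon)^{(k-3)/2}\,e^{-n\epsilon}$\\ \hline
$6\le k\lesssim1$,\quad $\epsilon\ge1$ & $n^{(k-3)/2}\min(\epsilon,n)^{-1/2}\,e^{-n\epsilon}$\\ \hline
$k\ge6$,\quad $\epsilon\ge\log(1+k/n)+C$ & $f^*(n,k)\,e^{-n\epsilon}/R$\\ \hline
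$k\ge\max(4,n^2)$ & $\min\{1,(k/n)^ne^{-n\epsilon}\}$\\ \hline
\end{tabular}
\end{center}

The proof starts from exponential tilting, as in Bahadur and Rao \cite{BR60}. At $\lambda=1$ our tilted law is the tilted Stirling ratio distribution of Yang and Barron \cite{YB14}, and \eqref{eq:Z} is the tree function expression familiar from minimax regret \cite{SW12}. Two further steps deal with the supremum over $P$. First, a Mittag-Leffler representation shows that for $0<\lambda<1$ the supremum defining $\Phi$ has a unique maximizer, and this identifies the extremal distribution. Second, every pair of symbols either adds fluctuation to the divergence or loses mass under the tilt, and one Fourier estimate covers both possibilities. The smoothing and local limit arguments follow classical lines \cite{Pet75}. For bounded $k$ we use a chain rule recursion, as in \cite{MJT18}, but apply it to thin shells of types.

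\subsection{Comparison with earlier bounds}\label{sec:comp}

For fixed $k$ and $n\to\infty$, the prefactors have the following orders.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Method of types & \cite{GR21} & \cite{MJT18} & Theorem~\ref{thm:pre} (optimal)\\ \hline\hline
$k=3$ & $n^2$ & $n$ & $n^{1/2}$ & $\sqrt{\log n}$\\ \hline
$k\ge4$ & $n^{k-1}$ & $n^{(k-1)/2}$ & $n^{(k-2)/2}$ & $n^{(k-3)/2}$\\ \hline
\end{tabular}
\end{center}
For fixed $k\ge4$, Theorem~\ref{thm:main} also lowers the power of $n\epsilon$ in Agrawal's bound from $k-1$ to $(k-3)/2$. For $k\ge6$, no bound that is uniform in $P$ can improve on it by more than a constant factor at any $(n,k,\epsilon)$.

For large alphabets, \cite[Theorem 3]{MJT18} is not correct as stated. At $n=2$ and $k=100$ it gives a prefactor below $360$, whereas Example~\ref{ex} requires at least $2500$. The cause is that its bound on the binomial expectations $E_i$ applies Stirling's formula to the endpoint terms, one of which equals $1$ for every $i$. Theorem~\ref{thm:pre} shows how far the problem extends. As $k\to\infty$ with $n/k\ge1$ fixed, the prefactor of \cite{MJT18} grows at the exponential rate $\frac12\log\frac{e^3n}{2\pi k}$ per symbol. At $n=12k$ this rate is $1.823\ldots$, while $k^{-1}\log Z=1.838\ldots$, so the bound fails. At $n=20k$ the two rates are $2.078\ldots$ and $2.072\ldots$, so it is exponentially loose.

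\subsection{Consequence for $L_1$ deviations}\label{sec:L1}

Weissman et al.\ \cite{WOS03} give a refined Pinsker inequality $D(Q\|P)\ge\varphi_P\|Q-P\|_1^2/4$ with an explicit $\varphi_P\ge2$. It yields
\[
\PP\big(\|\hat P_{n,k}-P\|_1\ge\delta\big)\le T(n,k,\varphi_P\delta^2/4)\le f^*(n,k)\,e^{-n\varphi_P\delta^2/4}.
\]
Their own tail bound has the same exponent and the prefactor $2^k-2$. The value of $y$ in \eqref{eq:Z} minimizes that expression, and substituting $y=0.3$ gives $f^*(n,k)\lesssim e^{0.66k}$ for $n\le0.6k$. In this range the gain is exponential in $k$.

\section{Future directions}\label{sec:fut}

We have not computed the universal constants, and good numerical values would be useful for confidence regions. Theorem~\ref{thm:main} leaves the factor $R$ undecided for $k\in\{4,5\}$ as $\epsilon\to\infty$, and for $k=3$ we have determined only the prefactor. It is also natural to ask for the order of the tail for each individual $P$.

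\begin{thebibliography}{GKMR14}
\bibitem[Agr20]{Agr20} R.~Agrawal. Finite-sample concentration of the multinomial in relative entropy. \emph{IEEE Trans. Inform. Theory} 66, 2020. arXiv:1904.02291.
\bibitem[Agr22]{Agr22} R.~Agrawal. Finite-sample concentration of the empirical relative entropy around its mean. arXiv:2203.00800.
\bibitem[BP21]{BP21} A.~Bhatt and A.~Pensia. Sharp concentration inequalities for the centered relative entropy. arXiv:2109.09028.
\bibitem[BR60]{BR60} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31, 1960.
\bibitem[BS94]{BS94} M.~Branton and P.~Sargos. Points entiers au voisinage d'une courbe plane \`a tr\`es faible courbure. \emph{Bull. Sci. Math.} 118, 1994.
\bibitem[Csi98]{Csi98} I.~Csisz\'ar. The method of types. \emph{IEEE Trans. Inform. Theory} 44, 1998.
\bibitem[Dan67]{Dan67} J.~M. Danskin. \emph{The Theory of Max-Min}. Springer, 1967.
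\bibitem[GK91]{GK91} S.~W. Graham and G.~Kolesnik. \emph{Van der Corput's Method of Exponential Sums}. Cambridge University Press, 1991.
\bibitem[GKMR14]{GKMR14} R.~Gorenflo, A.~Kilbas, F.~Mainardi and S.~Rogosin. \emph{Mittag-Leffler Functions, Related Topics and Applications}. Springer, 2014.
\bibitem[GR21]{GR21} F.~R. Guo and T.~S. Richardson. Chernoff-type concentration of empirical probabilities in relative entropy. \emph{IEEE Trans. Inform. Theory} 67, 2021. arXiv:2003.08614.
\bibitem[Hoe65]{Hoe65} W.~Hoeffding. Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem[Kal85]{Kal85} W.~C.~M. Kallenberg. On moderate and large deviations in multinomial distributions. \emph{Ann. Statist.} 13, 1985.
\bibitem[Mir20]{Mir20} S.~M. Mirakhmedov. The probabilities of large deviations for a certain class of statistics associated with multinomial distribution. \emph{ESAIM Probab. Stat.} 24, 2020.
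\bibitem[MJT+18]{MJT18} J.~Mardia, J.~Jiao, E.~T\'anczos, R.~D. Nowak and T.~Weissman. Concentration inequalities for the empirical distribution of discrete distributions: beyond the method of types. arXiv:1809.06522.
\bibitem[Pet75]{Pet75} V.~V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem[SW12]{SW12} W.~Szpankowski and M.~J. Weinberger. Minimax pointwise redundancy for memoryless models over large alphabets. \emph{IEEE Trans. Inform. Theory} 58, 2012.
\bibitem[WOS+03]{WOS03} T.~Weissman, E.~Ordentlich, G.~Seroussi, S.~Verd\'u and M.~J. Weinberger. Inequalities for the $L_1$ deviation of the empirical distribution. HP Labs technical report, 2003.
\bibitem[YB14]{YB14} X.~Yang and A.~R. Barron. Large alphabet compression and predictive distributions through Poissonization and tilting. arXiv:1401.3760.
\bibitem[Zha24]{Zha24} Z.~C. Zhao. Integral points close to smooth plane curves. arXiv:2407.01778.
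\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Reducing the problem to a single symbol}

Let $w(x)=x^xe^{-x}/\Gamma(x+1)$ for $x\ge0$. This function decreases from $w(0)=1$. We often use
\begin{equation}\label{eq:basic}
w(x)\asymp\frac1{\sqrt{1+x}},\qquad \sum_{a\le j\le b}w(j)\lesssim w(a)+\sqrt b-\sqrt a,\qquad (\sqrt x-\sqrt\nu)^2\le h(x,\nu)\le\frac{(x-\nu)^2}\nu.
\end{equation}
Put $\nu_i=np_i$. For a vector of counts $x$ with sum $n$, let
\[
L(x)=nD(x/n\|P)=\sum_ih(x_i,\nu_i),\qquad \omega_n(x)=\frac1{w(n)}\prod_iw(x_i).
\]
The law $\mathsf{Poi}(\nu)$ gives mass $w(j)e^{-h(j,\nu)}$ to $j$, so $x$ has multinomial probability $\omega_n(x)e^{-L(x)}$.

Fix $\lambda\in(0,1]$ and $\theta\ge0$, and write $s=1-\lambda$. We assume $s+\theta>0$, since $\Phi(1,0)=\infty$. Define
\[
e_\nu(j)=e^{-sh(j,\nu)-\theta j},\qquad F(\nu)=\sum_{j\ge0}w(j)e_\nu(j),\qquad \kappa_\nu(j)=\frac{w(j)e_\nu(j)}{\Phi}.
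\]
The sequence $e_\nu$ is log-concave and at most $1$. Since $\Phi=\sup_\nu F(\nu)$, each $\kappa_\nu$ has total mass at most $1$. Substitution gives
\begin{equation}\label{eq:tilt}
\PP(L\ge t)=\frac{e^{-J_t(\lambda,\theta)}}{w(n)}\,Q,\qquad Q\triangleq\sum_{x:\,\sum x_i=n,\ L(x)\ge t}e^{-\lambda(L(x)-t)}\prod_i\kappa_{\nu_i}(x_i).
\end{equation}
Grouping $j$ by the integer part of $\sqrt j$, and using the larger of $s$ and $\theta$, we get from \eqref{eq:basic}
\begin{equation}\label{eq:half}
F(\nu)\le\sum_jw(j)e_\nu(j)^{1/2}\lesssim\sqrt{1+1/(s+\theta)}.
\end{equation}

Let $M(\nu)$ be the mean of $\kappa_\nu$ after normalization. Put $z(\nu)=e^{-\theta}\nu^s$ and $\iota_j=\exp\int_j^{j+1}\log x\dd x$, so that $1/e\le\iota_j\le j+\frac12$. Direct computation gives
\begin{equation}\label{eq:rec}
\frac{\mathrm d\log F}{\mathrm d\log\nu}=s\,(M(\nu)-\nu),\qquad (j+1)\kappa_\nu(j+1)=z(\nu)\,\iota_j^\lambda\,\kappa_\nu(j).
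\end{equation}
The second identity, summed over $j$ and combined with Jensen's inequality, yields the first part of
\begin{equation}\label{eq:Mz}
e^{-\lambda}z(\nu)\le M(\nu)\le z(\nu)\big(M(\nu)+\tfrac12\big)^\lambda,\qquad \kappa_\nu(j+1)\le z(\nu)\kappa_\nu(j).
\end{equation}
The second part holds because $\iota_j^\lambda\le j+1$.

\begin{lemma}\label{lem:one}
There is a unique $m>0$ with $M(m)=m$, and it has the following properties.
\begin{enumerate}
\item[(a)] $F(m)=\Phi$, and $m$ is the only maximizer of $F$ if $\lambda<1$.
\item[(b)] For a universal $C_*$ we have $sm\le C_*$, and $F(\nu)\le e^{-c\lambda}\Phi$ whenever $s\nu>C_*$.
\item[(c)] $\frac1{em}\le e^{\theta/\lambda}\le1+\frac1{2m}$. In particular $\theta m\le\frac12$, and $m<1/e$ forces $\theta>0$.
\item[(d)] $\Phi^2\asymp1+m\asymp1+1/(s+\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda=1$ then $F$ and $M$ are constant, so existence, uniqueness, (a) and (b) are immediate. Let $0<s<1$ and put $d(x)=w(x/s)/w(x)$. Binet's formula reads
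\[
-(\log w)'(x)=\int_0^\infty e^{-xy}b(y)\dd y,\qquad b(y)=\frac1y-\frac1{e^y-1}.
\]
Here $b'(y)=(2\sinh\frac y2)^{-2}-y^{-2}$ is negative, and is at most $-c$ on $(0,1]$. Therefore
\begin{equation}\label{eq:d}
-(\log d)'(x)=\int_0^\infty e^{-xy}\big(b(sy)-b(y)\big)\dd y
\end{equation}
is completely monotone, and is at least $c\lambda/x^2$ for $x\ge1$. So $d$ is completely monotone and decreases from $1$ to $\sqrt s$. By Bernstein's theorem, $d(x)=\E U^x$ for a random variable $U\in(0,1]$.

Put $u=s\nu$ and $q(x)=u^xe^{-u}/\Gamma(x+1)$. Then $w(j)e^{-sh(j,\nu)}=d(sj)q(sj)$. With $a=Ue^{-\theta/s}\in(0,1]$ and the function $G$ of Lemma~\ref{lem:ML},
\[
F(\nu)=e^{-u}\,\E\Big[\frac{e^{au}}s-G(au)\Big],\qquad
e^u\frac{\mathrm dF}{\mathrm du}=\E\Big[-\frac{(1-a)e^{au}}s+G(au)-aG'(au)\Big].
\]
The last expression is strictly decreasing in $u$, so $F$ has at most one stationary point. By \eqref{eq:rec} and \eqref{eq:Mz}, $F$ increases near $0$.

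We next show that $F$ decreases for $u\ge C$. Suppose first that $\theta=0$, and let $u\ge1$. Lemma~\ref{lem:ML} gives
\[
\sum_j(sj-u)q(sj)=ue^{-u}\big(G(u)-G'(u)\big)\le\frac\lambda s(1+u)e^{-u}.
\]
Every term of $\sum_j(d(sj)-d(u))(sj-u)q(sj)$ is nonpositive. At least $1/s$ terms have $sj\in[u+1,u+3]$. For these $q(sj)\gtrsim u^{-1/2}$, and $d(u)-d(sj)\gtrsim\lambda d(u)/u^2$ by \eqref{eq:d}. Hence
\[
s(M(\nu)-\nu)F(\nu)=\sum_jd(sj)(sj-u)q(sj)\le\frac{\lambda d(u)}s\Big((1+u)e^{-u}-cu^{-5/2}\Big).
\]
Since $d(u)\ge\sqrt s$ and $F\lesssim s^{-1/2}$, we obtain $s(M(\nu)-\nu)\le-c\lambda u^{-5/2}$ for $u\ge C$. This persists for $\theta>0$, because $M(\nu)$ decreases in $\theta$. Existence, uniqueness and (a) follow. Integrating \eqref{eq:rec} over $C\le u\le2C$ gives (b).

Part (c) is \eqref{eq:Mz} at $\nu=m$. For (d), put $\varrho=1/(s+\theta)$. Parts (b) and (c) give $m\lesssim\varrho$. We have $e_\varrho(j)\ge1/e$ for $j\le\varrho$, so $\Phi^2\asymp1+\varrho$ by \eqref{eq:half}. Finally, Markov's inequality gives $\frac12\le\kappa_m([0,2m])\lesssim\sqrt{1+m}/\Phi$.
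\end{proof}

From now on $Y$ has the probability law $\kappa_m$, and
\[
v=m(1+m),\qquad\sigma=m\sqrt k,\qquad\bar h=\E h(Y,m),\qquad V=V(Y)=Y\log\frac Y{1+m}.
\]
Thus $h(Y,m)=V+\beta Y+m$, where $\beta=\log(1+1/m)-1$. Lemma~\ref{lem:one} and $h(j,m)\ge j/2-m$ give
\begin{equation}\label{eq:pt}
\kappa_m(j)\lesssim\frac{w(j)e^{-cj/(1+m)}}{\sqrt{1+m}}\ \text{ for all }j,\qquad \kappa_m(j)\gtrsim\frac{w(j)}{\sqrt{1+m}}\ \text{ for }j\le m.
\end{equation}
Also $z(m)\le em$, so $\kappa_m(1)\lesssim m$ and $\kappa_m(j+2)\lesssim m^2\kappa_m(j)$. Using \eqref{eq:pt}, together with these two bounds when $m\le1$, we get for $q=2,3$
\begin{equation}\label{eq:mom}
\E|Y-m|^q\lesssim m(1+m)^{q-1},\qquad\E|V|^q\lesssim m^2(1+m)^{q-2},\qquad m\lesssim\bar h\lesssim1+m.
\end{equation}
The lower bound on $\bar h$ comes from the event $Y\le m/2$.

\subsection{Fourier estimates}

Let $\hat\kappa_\nu(\alpha)=\sum_j\kappa_\nu(j)e^{i\alpha j}$ and $\phi(\alpha,\tau)=\E e^{i\alpha Y+i\tau V}$. For a pair of symbols, define
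\[
\Gamma_{\nu,\nu'}(\tau)=\sum_{l\ge0}\Big|\sum_{j=0}^l\kappa_\nu(j)\kappa_{\nu'}(l-j)\,e^{i\tau(h(j,\nu)+h(l-j,\nu'))}\Big|.
\]

\begin{lemma}\label{lem:four}
Let $|\alpha|\le\pi$, $|\tau|\le1$ and $\nu,\nu'>0$.
\begin{enumerate}
\item[(a)] If $|\tau|\le\lambda$ or $\nu=\nu'=m$, then $\Gamma_{\nu,\nu'}(\tau)\le(1+m^2\tau^2)^{-c}$.
\item[(b)] If $\lambda\ge\frac12$ or $\nu=m$, then $|\hat\kappa_\nu(\alpha)|\le(1+v\alpha^2)^{-c}$.
\item[(c)] If $\lambda\le\frac12$ or $\theta=0$, then $|\hat\kappa_\nu(\alpha)|\le(1+\nu(1+m)\alpha^2)^{-c}$, and
\begin{equation}\label{eq:big}
\max_{j\ge\nu/2}\kappa_\nu(j)\lesssim(\nu(1+m))^{-1/2},\qquad\kappa_\nu([0,\nu/2))\lesssim e^{-c\nu/(1+m)}.
\end{equation}
\item[(d)] $|\phi(\alpha,\tau)|^2\le\Gamma_{m,m}(\tau)$. For $r\ge C$, $\int_{-\pi}^\pi|\phi(\alpha,\tau)|^r\dd\alpha\lesssim(rv)^{-1/2}(1+rm^2\tau^2)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
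We use partial summation in the following form. If the sums of a sequence over all intervals are bounded by $B$, then after multiplication by a nonnegative unimodal weight they are bounded by $B$ times the largest weight. For example, interval sums of $w(j)e^{i\alpha j}$ within $j\ge a$ are $\lesssim w(a)/|\alpha|$. Splitting at $1/|\alpha|$ shows that all its interval sums are $\lesssim|\alpha|^{-1/2}$.

\textbf{Parts (a) and (b) for large $m$.} Let $m\ge1$. The example gives $|\hat\kappa_\nu(\alpha)|\lesssim(m|\alpha|)^{-1/2}$.

For $\Gamma_{\nu,\nu'}$ it suffices by symmetry to treat $j\le l/2$. Cut this range into the block $j\le1/|\tau|$ and dyadic blocks $(X,2X]$. On a dyadic block the phase has second derivative of order $|\tau|/X$, so Lemma~\ref{lem:vdc}(a) bounds its exponential sums by $C\sqrt{X/|\tau|}$. After we insert the monotone weights $w(j)$ and $w(l-j)$, the interval sums on each block are $\lesssim w(l)|\tau|^{-1/2}$. On the first block this bound is trivial. The remaining weight is unimodal, and the log-sum inequality gives
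\[
e_\nu(j)e_{\nu'}(l-j)\le\min\{e_\nu(j),e_{\nu+\nu'}(l)\}\le e_\nu(j)^{1/2}e_{\nu+\nu'}(l)^{1/2}.
\]
There are $O(\log(2+m|\tau|))$ blocks that meet $[0,m]$, and $O(1)$ that meet $[\nu/4,4\nu]$. On the others $h(j,\nu)\ge j/4$, so $e_\nu(j)\le e^{-cX/m}$. Summing over blocks, and then over $l$ by \eqref{eq:half}, gives
\[
\Gamma_{\nu,\nu'}(\tau)\lesssim(m|\tau|)^{-1/2}\log(2+m|\tau|).
\]
Lemma~\ref{lem:dbl} now proves (a) and (b) for $m\ge m_1$, a universal constant. We take $m_1>2C_*$, so that $m\ge m_1$ implies $\lambda>\frac12$.

\textbf{Parts (a) and (b) for $m<m_1$.} Here $\Phi\asymp1$, and $z(m)\asymp m$ by \eqref{eq:Mz}. Let $c_1=1/(e(2m_1+1))$. As $z(c_1m)\ge c_1z(m)$, there is a universal $c_2$ with $z(c_1m)\ge2c_2m$. Call $\nu$ \emph{regular} if $s\nu\le C_*$ and $z(\nu)\ge c_2m$. Then $m$ is regular, and every $\nu$ is regular when $\lambda=1$.

We claim that $\kappa_\nu$ has mass at most $e^{-c\lambda m}$ if $\nu$ is not regular. For $s\nu>C_*$ this follows from Lemma~\ref{lem:one}(b). For the other case, note that on $\nu\le c_1m$ Lemma~\ref{lem:one}(c) gives
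\[
\frac{\nu}{e^{-\lambda}z(\nu)}=(e\nu e^{\theta/\lambda})^\lambda\le2^{-\lambda}.
\]
By \eqref{eq:rec} and \eqref{eq:Mz}, $\mathrm d\log F/\mathrm dz=(M-\nu)/z\gtrsim\lambda$ on this range. Integrating over $c_2m\le z\le2c_2m$ proves the claim. The claim gives (a) and (b) whenever an irregular value occurs, because $\lambda m\gtrsim m^2\tau^2$ if $|\tau|\le\lambda$, and $\lambda m\gtrsim v\alpha^2$ if $\lambda\ge\frac12$.

For regular $\nu$, \eqref{eq:rec} gives $\kappa_\nu(j)\gtrsim m^j$ for $j=0,1,2$. The atoms at $0$ and $1$ give $|\hat\kappa_\nu(\alpha)|\le1-cm\alpha^2$. If $\nu'$ is regular too, the three terms with $l=2$ in $\Gamma_{\nu,\nu'}$ have modulus $\gtrsim m^2$. Their phases have second difference $4\tau\log2\in(-\pi,\pi)$. So one of them differs from the argument of their sum by at least $|\tau|\log2$ modulo $2\pi$. Hence $\Gamma_{\nu,\nu'}(\tau)\le1-cm^2\tau^2$.

\textbf{Part (c).} Here $s\asymp1/(1+m)$ by Lemma~\ref{lem:one}. So $e_\nu(j)\le e^{-c\nu/(1+m)}$ for $j<\nu/2$, and \eqref{eq:big} follows from \eqref{eq:basic}. Partial summation on each side of $\nu/2$ gives
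\[
|\hat\kappa_\nu(\alpha)|\lesssim(\nu(1+m)\alpha^2)^{-1/2}+e^{-c\nu/(1+m)}((1+m)|\alpha|)^{-1/2}.
\]
Since $|\hat\kappa_\nu|\le1$, we get $|\hat\kappa_\nu(\alpha)|\lesssim(\nu(1+m)\alpha^2)^{-1/4}$. Lemma~\ref{lem:dbl} then settles the case $\nu\ge C(1+m)$. For smaller $\nu$ and $m\ge m_1$, use (b). There remains the case $\nu\lesssim1$, $s\gtrsim1$. By \eqref{eq:Mz} the mass of $\kappa_\nu$ is at most $e^{-s\nu}+z(\nu)$. So either this mass is at most $1-c\nu$, or $z(\nu)\gtrsim\nu$ and the atoms at $0$ and $1$ give $|\hat\kappa_\nu(\alpha)|\le1-c\nu\alpha^2$.

\textbf{Part (d).} For the first claim, expand $\phi^2$ according to the sum $l$ of the two variables, and recall that $h(j,m)-V(j)$ is affine in $j$. Next let $q=\lfloor r/4\rfloor$. The Fourier coefficients of $\phi(\cdot,\tau)^q$ are bounded in modulus by those of $\phi(\cdot,0)^q$. Parseval's identity and (b) give $\int|\phi(\alpha,\tau)|^{2q}\dd\alpha\lesssim(rv)^{-1/2}$. By (a), another $2q$ factors contribute at most $(1+m^2\tau^2)^{-cq}\lesssim(1+rm^2\tau^2)^{-1}$.
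\end{proof}

Let $Y_1,\dots,Y_r$ be independent copies of $Y$. Put $S=\sum_iY_i$ and $W=\sum_i(V(Y_i)-\E V)$.

\begin{lemma}\label{lem:llt}
There is a universal $H$ with the following property. For each $K$ there are $r_K,c_K>0$ such that, if $\min(r,m\sqrt r)\ge r_K$, then
\[
\PP(S=l,\ y\le W<y+H)\ge\frac{c_K}{\sqrt{rv}\cdot m\sqrt r}
\]
for all integers $l$ with $|l-rm|\le K\sqrt{rv}$ and all real $y$ with $|y|\le Km\sqrt r$.
\end{lemma}

\begin{proof}
Consider any sequence of parameters with $r\to\infty$ and $m\sqrt r\to\infty$. It suffices to prove the bound, with some positive constant, along a subsequence. Let $\chi(a,b)$ be the characteristic function of $\big((S-rm)/\sqrt{rv},\,W/(m\sqrt r)\big)$.

The covariance matrix of this vector is bounded by \eqref{eq:mom}. Expanding Lemma~\ref{lem:four}(a), (b) and (d) at the origin gives $\Var\,Y\gtrsim v$ and $\Var(V+xY)\gtrsim m^2$ for all real $x$. So the determinant is bounded below. By \eqref{eq:mom}, the Lyapunov ratios are $O(\sqrt{(1+m)/(rm)})$ and $O((1+m)/(m\sqrt r))$, and both tend to $0$. Along a subsequence, $\chi$ therefore converges pointwise to a nondegenerate Gaussian characteristic function.

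We claim that $\chi$, restricted to $|a|\le\pi\sqrt{rv}$ and $|b|\le m\sqrt r$, also converges in $L^1$. The inequality $1-\cos(x+x')\ge\frac12(1-\cos x)-(1-\cos x')$, applied to differences of independent copies, gives
\[
1-|\phi(\alpha,\tau)|^2\ge\tfrac12\big(1-|\phi(\alpha,0)|^2\big)-Cm^2\tau^2.
\]
So for fixed $b$ and $a_0$ and large $r$, Lemma~\ref{lem:four}(b) gives $|\chi|^{1/2}\le e^{-ca_0^2+Cb^2}$ on $|a|\ge a_0$. Lemma~\ref{lem:four}(d) gives $\int|\chi|^{1/2}\dd a\lesssim(1+b^2)^{-1}$. These two bounds give convergence in $L^1(\mathrm da)$ for each $b$. Dominated convergence in $b$ proves the claim.

Let $g(x)=(H_0^2-x^2)(\sin(x/4)/x)^4$, with $H_0$ fixed so large that $\int g>0$. Then $g\le C\mathbf 1_{[-H_0,H_0]}$, and its Fourier transform is continuous and supported in $[-1,1]$. By Fourier inversion and the claim,
\[
\sqrt{rv}\cdot m\sqrt r\ \E\big[g(W-y-H_0);\,S=l\big]=\gamma\Big(\frac{l-rm}{\sqrt{rv}},\frac y{m\sqrt r}\Big)\int g+o(1),
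\]
where $\gamma$ is the limiting Gaussian density. It is bounded below on $[-K,K]^2$. Take $H=2H_0+1$.
\end{proof}

\subsection{The optimal tilt}

A point $(\lambda,\theta)$ with $\lambda>0$ maximizes $J_t$ if and only if
\begin{equation}\label{eq:opt}
km\le n,\ \text{with equality if }\theta>0;\qquad k\bar h\le t,\ \text{with equality if }\lambda<1.
\end{equation}
For sufficiency, take $\nu=m$ in $\Phi(\lambda',\theta')$ and apply Jensen's inequality:
\[
J_t(\lambda',\theta')-J_t(\lambda,\theta)\le(\lambda'-\lambda)(t-k\bar h)-(\theta'-\theta)(n-km).
\]
For necessity, Lemma~\ref{lem:one} confines $m$ locally to a compact subset of $(0,\infty)$. By Danskin's theorem \cite{Dan67}, a directional derivative of the maximum of a smooth function over a compact set is the largest directional derivative among the maximizers. So the partial derivatives of $\log\Phi$, one-sided at the boundary, are $\bar h$ and $-m$. At $\lambda=1$ this uses that $\nu\mapsto\E h(Y,\nu)$ is minimized at $m$.

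Assume \eqref{eq:opt}. By \eqref{eq:mom}, $N\gtrsim km$. Conversely, either $n=km$, or $\theta=0$, in which case $m\ge1/e$ and $t=k\bar h\lesssim km$. Hence
\begin{equation}\label{eq:Psi}
N\asymp km,\qquad\Psi\asymp\frac{e^{-I}}{\sqrt{1+m}\,(1+\lambda\sigma)}.
\end{equation}
Also $R\asymp1$ whenever $t\lesssim k+n$, and this holds if $t=k\bar h$. In particular it holds if $\lambda<1$. In view of \eqref{eq:tilt}, our task is to compare $Q$ with
\[
Q_0\triangleq\frac1{\sqrt{n(1+m)}\,(1+\lambda\sigma)}.
\]
Below, $k_0$ is a sufficiently large universal constant. We assume $\lambda>0$ until Section~\ref{sec:zero}.

\subsection{The upper bound for large $k$}\label{sec:up}

We show that $Q\lesssim Q_0$ for $k\ge k_0$ and every $P$. Only the first condition in \eqref{eq:opt} is used, so this bound holds for every $t$.

Group the $2\lfloor k/4\rfloor$ least likely symbols into pairs, and let $B$ be the set of the other symbols. Then $|B|\ge k/2$ and $\sum_{i\in B}\nu_i\ge n/2$. Let $a_B$ be the largest atom of the convolution of the $\kappa_{\nu_i}$, $i\in B$. We claim that
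\begin{equation}\label{eq:aB}
a_B\lesssim(n(1+m))^{-1/2}.
\end{equation}
Fourier inversion gives $a_B\le\int_{-\pi}^\pi\prod_B|\hat\kappa_{\nu_i}|$. If $\lambda\ge\frac12$ and $\theta>0$, then $n=km$ and Lemma~\ref{lem:four}(b) proves the claim. Otherwise Lemma~\ref{lem:four}(c) applies. Let $2\eta$ be the exponent in its bound on $\hat\kappa_\nu$. If every $\nu_i\le\eta n$, concavity of the logarithm gives
\[
\prod_{i\in B}|\hat\kappa_{\nu_i}(\alpha)|\le(1+\eta n(1+m)\alpha^2)^{-1},
\]
which suffices. If some $\nu_i>\eta n$, consider the convolution over the rest of $B$. Its atoms are $\lesssim1/(1+m)$, trivially if $m<m_1$ and by Lemma~\ref{lem:four}(b) otherwise. Then \eqref{eq:big} gives
\[
a_B\lesssim(n(1+m))^{-1/2}+\frac{e^{-cn/(1+m)}}{1+m}\lesssim(n(1+m))^{-1/2}.
\]
This proves \eqref{eq:aB}.

For a bounded function $\psi$, we have
\begin{equation}\label{eq:maj}
e^{-x}\mathbf 1_{x\ge0}\lesssim\frac{\sin^2(x/2)}{x^2}+\frac{\cos^2(x/2)}{(x-\pi)^2}=\int_{-1}^1\psi(\tau)e^{i\tau x}\dd\tau.
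\end{equation}
Apply this with $x=\lambda(L-t)$. Once the total count of each pair is fixed, the sum over count vectors factorizes, and the total count of $B$ is determined. So Lemma~\ref{lem:four}(a) gives
\[
Q\lesssim\frac{a_B}\lambda\int_{-\lambda}^\lambda\prod_{\rm pairs}\Gamma_{\nu,\nu'}(\tau)\dd\tau
\le\frac{a_B}\lambda\int_{-\lambda}^\lambda(1+m^2\tau^2)^{-c\lfloor k/4\rfloor}\dd\tau\lesssim Q_0.
\]

\subsection{The upper bound for very large thresholds}\label{sec:far}

We show that $Q\lesssim Q_0/R$ when $k\ge6$ and $R$ exceeds a large constant. In this case $\lambda=1$, $m=n/k\ge1$, $\theta\asymp1/m$ and $\epsilon\ge2\sqrt k\ge2\log k$. Every $\kappa_\nu$ equals $\kappa_m$.

Put $K=1+m|\tau|$ and $\ell=\log(1+K)$. We first prove
\begin{equation}\label{eq:phi}
|\phi(\alpha,\tau)|\lesssim\ell^2(K+m|\alpha|)^{-1/2}\qquad(|\alpha|\le\pi,\ |\tau|\le1).
\end{equation}
As in Lemma~\ref{lem:four}, a dyadic block at $X$ contributes $O((m|\tau|)^{-1/2}e^{-cX/m})$ to $\phi$. For $m|\tau|\le1$ we use \eqref{eq:pt} instead. Thus $|\phi|\lesssim\ell K^{-1/2}$, and for $\xi\ge1$ the terms $j>\xi m$ contribute $O(e^{-c\xi}K^{-1/2})$.

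Take $\xi=m|\alpha|/K$. If $\xi\le C\ell$, we are done. Otherwise the terms $j>\xi m$ and $j<1/|\alpha|$ contribute $O((m|\alpha|)^{-1/2})$. Between these limits,
\[
|\tau V'(j)|\lesssim|\tau|\log(m|\alpha|)\le|\alpha|\,\frac{\ell+\log\xi}\xi,
\]
so $|\tau V'(j)|\le|\alpha|/2$ if $C$ is large. Lemma~\ref{lem:vdc}(b) and partial summation bound this range by $O((m|\alpha|)^{-1/2})$ too. This proves \eqref{eq:phi}.

Consequently $\int|\phi|^5\dd\alpha\lesssim\ell^{10}m^{-1}K^{-3/2}$. Using this for $k<k_0$ and Lemma~\ref{lem:four}(d) for $k\ge k_0$, we get
\begin{equation}\label{eq:k1}
\ell^2\int_{-\pi}^\pi|\phi(\alpha,\tau)|^{k-1}\dd\alpha\lesssim\sigma^{-1}(1+\sigma|\tau|)^{-5/4}.
\end{equation}

Write $L(x)=\sum_i(V(x_i)+a_ix_i)$ with $a_i=\log((1+m)/\nu_i)$, and let $\Delta=\max a_i-\min a_i$. The event $L\ge t$ is empty unless $\min p_i\le e^{-\epsilon}$, so we may assume $\Delta\ge\epsilon-\log k\ge\epsilon/2$. By \eqref{eq:maj} and Fourier inversion,
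\[
Q\lesssim\int_{-1}^1\int_{-\pi}^\pi\prod_i|\phi(\alpha+\tau a_i,\tau)|\dd\alpha\dd\tau.
\]
For each $\alpha$, one of the two extreme symbols has $\|\alpha+\tau a_i\|\ge\|\tau\Delta\|/2$. Bound its factor by \eqref{eq:phi}, and the others by H\"older's inequality and \eqref{eq:k1}. The average of $\|\tau\Delta\|^{-1/2}$ over any interval of length $1/\sigma$ is $\lesssim1+\sqrt{\sigma/\Delta}$. Hence
\[
Q\lesssim\int_{-1}^1\frac{(1+\sigma|\tau|)^{-5/4}}{\sigma\sqrt{m\|\tau\Delta\|}}\dd\tau\lesssim\frac1{\sigma^2}\bigg(\frac1{\sqrt m}+\sqrt{\frac{\sqrt k}\epsilon}\bigg)\asymp\frac{Q_0}R.
\]

\subsection{The lower bound for large $k$}

Assume \eqref{eq:opt} and $k\ge k_0$. Suppose first that $\sigma\ge\sigma_0$, a large constant. Let $r=k-1$. We choose $P$ so that $\kappa_{\nu_i}=\kappa_m$ for $i\le r$, and we choose a set $\mathcal X$ of values for $x_k$. The first $r$ counts are then the variables of Lemma~\ref{lem:llt}, and
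\[
\sum_{i\le r}h(Y_i,m)=r\bar h+W+\beta(S-rm),\qquad S=n-x_k.
\]

\textbf{The case $\lambda<1$.} Take $\nu_i=m$ for $i\le r$, and $\nu_k=n-rm\ge m$. Let $\mathcal X$ consist of the integers $\lfloor\nu_k\rfloor+j$ with $0\le j\le j_0=\min(\sqrt{m\nu_k},\sigma)$. Since $t=k\bar h$,
\[
L-t-W=-\bar h+\beta(\nu_k-x_k)+h(x_k,\nu_k).
\]
On $\mathcal X$ we have $x_k\le2\nu_k$ and $h(x_k,\nu_k)\le2(1+m)$. If $m\ge1/e$ then $|\beta|\le1$. If $m<1/e$ then $\nu_k=m$, $\mathcal X=\{0\}$ and $|\beta|m\lesssim1$. In both cases the right side is $O(\sigma)$. Moreover $\theta x_k\le1$, because $\theta>0$ forces $\nu_k=m$. So $e_{\nu_k}\gtrsim1$ on $\mathcal X$, and in both cases
\[
\kappa_{\nu_k}(\mathcal X)\gtrsim\frac{1+j_0}{\sqrt{(1+\nu_k)(1+m)}}\gtrsim\sqrt{\frac{km}n}.
\]

\textbf{The case $\lambda=1$.} Here $n=km$. Let $a=(t-k\bar h)/n\in[0,\epsilon]$, and take $p_i=e^{-a}/k$ for $i\le r$. Let $\mathcal X$ consist of the integers in $[0,\,m\min(1,\sqrt k/\epsilon)]$. Since $1\le kp_k\le k$, on $\mathcal X$ we have
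\[
L-t-W=-\bar h+\beta(m-x_k)+h(x_k,m)-x_k\big(a+\log(kp_k)\big)=O(\sigma).
\]
By \eqref{eq:pt}, $\kappa_{\nu_k}(\mathcal X)=\kappa_m(\mathcal X)\gtrsim1/R$.

In either case, for each $x_k\in\mathcal X$ the difference $L-t-W$ is a constant of size $O(\sigma)$, and $|S-rm|\lesssim\sqrt{rv}$. The implied constants do not depend on $\sigma_0\ge1$ or on $k_0$. So once these are large, Lemma~\ref{lem:llt} applies to each window $jH\le L-t<(j+1)H$ with $0\le j<\min(1/\lambda,\sigma)$. On these windows $e^{-\lambda(L-t)}\gtrsim1$. Therefore
\[
Q\gtrsim\kappa_{\nu_k}(\mathcal X)\,\frac{\min(1/\lambda,\sigma)}{\sqrt{kv}\,\sigma}\gtrsim\frac{Q_0}R.
\]

\textbf{The case $\sigma<\sigma_0$.} Lagrange inversion gives $\Phi(1,\theta)=1/(1-y)$ when $e^{-\theta}=ye^{1-y}$ and $0<y<1$. Hence
\begin{equation}\label{eq:Zmin}
\min_{\theta>0}e^{\theta n}\Phi(1,\theta)^k=\min_{0<y<1}(ye^{1-y})^{-n}(1-y)^{-k}=Z(n,k).
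\end{equation}
For $k_0$ large, $\sigma<\sigma_0$ implies $m<1/e$, so $n=km\lesssim\sqrt k$. The choice $y=n/k$ gives $Z\lesssim(k/n)^n$, and thus $\Psi\le e^{-I}\lesssim\min\{1,(k/n)^ne^{-t}\}$. Take $p_i=p=\min(1/k,e^{-\epsilon}/n)$ for $i<k$. If $x_k=0$, then $L\ge n\log\frac1{np}\ge t$. This event has probability
\[
((k-1)p)^n=(1-1/k)^n\min\{1,(k/n)^ne^{-t}\}\gtrsim\Psi.
\]

\subsection{The case of bounded $k$}\label{sec:small}

Let $4\le k<k_0$. Constants may now depend on $k$. By \eqref{eq:opt}, \eqref{eq:mom} and Lemma~\ref{lem:one}, we have $st+\theta n\lesssim1$ and $\Phi^2\asymp1+\lambda m\asymp1+N$. So
\[
\Psi\asymp e^{-t}N_1^{(k-3)/2},\qquad N_1\triangleq1+N.
\]

\textbf{Upper bound.} Fix $n$ and $t$. For $\rho\ge1$ let $\Omega_k(\rho)$ be the supremum, over $P\in\mathcal M_k$ and real $u$, of $\omega_n\{L\le t+1,\ |L-u|\le\rho\}$. At the cost of a factor $k!$ we may restrict to $x_1\le\dots\le x_k$, where $w(x_k)\lesssim w(n)$. By \eqref{eq:basic}, the values $x_i\le n$ with $h(x_i,\nu_i)\le t+1$ have total weight $\lesssim\sqrt{N_1}$. Thus $\Omega_k\lesssim N_1^{(k-1)/2}$, and Lemma~\ref{lem:bin}(a) gives $\Omega_2(\rho)\lesssim\min(\rho,N_1)^{1/2}$.

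For $k\ge3$, fix $x_1,\dots,x_{k-2}$. The chain rule gives $L=L'+A(x_{k-1})$. Here $L'\le L$ is the statistic with the last two symbols merged, and $A$ is a binary statistic with sample size $x_{k-1}+x_k$. By Lemma~\ref{lem:bin}, the sum of $w(x_{k-1})$ over the allowed values is
\[
\lesssim\frac\rho{\sqrt{\rho+x_{k-2}}}+\frac\rho{\sqrt{\rho+|u-L'|}}.
\]
The first term accounts for $|A'|\ge1$, by parts (a) and (c), and the second for $|A'|\le1$. A dyadic decomposition of the two denominators gives
\[
\Omega_k(\rho)\lesssim\sqrt\rho\sum_{j\ge0}2^{-j/2}\Big(\min(2^j\rho,N_1)^{(k-2)/2}+\Omega_{k-1}(2^j\rho)\Big).
\]
For $k=3$, bounding the minimum by the geometric mean yields $\Omega_3(\rho)\lesssim\rho^{3/4}N_1^{1/4}$. For $k\ge4$, suppose that $\Omega_{k-1}(\rho)\lesssim\min(\rho/N_1,1)^{3/4}N_1^{(k-2)/2}$. Then the recursion gives $\Omega_k(\rho)\lesssim\rho N_1^{(k-3)/2}$, which implies the hypothesis for the next step. Hence $\omega_n\{t\le L\le t+1\}\lesssim N_1^{(k-3)/2}$. Summing over the unit shells above $t$ with weights $e^{-L}$ gives
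\begin{equation}\label{eq:small}
T\lesssim e^{-t}N_1^{(k-3)/2}.
\end{equation}

\textbf{Lower bound.} For the uniform distribution on a fixed number $r\ge2$ of symbols, there is $b_r>0$ such that
\begin{equation}\label{eq:shell}
\omega_n\{u\le L\le u+1\}\gtrsim u^{(r-3)/2}\qquad(2^r\le u\le b_rn).
\end{equation}
For $r=2$ the slope of $L$ at level $u$ has order $\sqrt{u/n}$. So the shell contains $\gtrsim\sqrt{n/u}$ points, each of weight $\asymp n^{-1/2}$. For the inductive step, fix the last count $l$ and use
\begin{equation}\label{eq:chain}
L(x)=A(l)+L(x'),\qquad\omega_n(x)\ge w(l)\,\omega_{n-l}(x').
\end{equation}
Here $x'$ lists the other counts, $L(x')$ refers to the conditional distribution on those symbols, and $A$ is the binary statistic of the last symbol. The $l$ with $|l-n/r|\le c\sqrt{nu}$ satisfy $A(l)\le u/2$ and have total weight $\gtrsim\sqrt u$. This proves \eqref{eq:shell}, and with it the lower bound for $2^k\le t\le b_kn$.

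In the remaining cases let the first $k-1$ symbols be equally likely. The choice $1-p_k=e^{-\epsilon}$ and the event $x_k=0$ show that $T\ge e^{-t}$. This suffices if $t$ or $n$ is bounded.

Finally let $t>b_kn$ with $n$ large. Put $\eta=\min(b_k/2,b_{k-1}/4)$, and choose $p_k$ so that $A(0)=-n\log(1-p_k)=t-\eta n$. Then $p_k\gtrsim1$. With $\mathsf H$ the binary entropy,
\[
|A(l)-A(0)|\le n\mathsf H(l/n)+Cl(1+\epsilon)\le\eta n/2\qquad\text{for }0\le l\le cn/(1+\epsilon).
\]
Apply \eqref{eq:shell} with $r=k-1$ and $u=t-A(l)\in[\eta n/2,3\eta n/2]$, and sum \eqref{eq:chain} over these $l$. This gives
\[
e^tT\gtrsim n^{(k-4)/2}\sqrt{1+n/(1+\epsilon)}\asymp n^{(k-3)/2}/R.
\]

\subsection{The case $\lambda=0$}\label{sec:zero}

Since $\Phi(0,\theta)=1$, here $I=0$. From $J_t(\frac12,0)\le0$ we get $t\lesssim k$, so $\Psi\asymp R\asymp1$. It remains to show that $T\gtrsim1$.

For $0<\lambda'<\frac12$, let $\theta'$ maximize $J_t(\lambda',\cdot)$, and let $t'=k\bar h$ at $(\lambda',\theta')$. This point satisfies \eqref{eq:opt} for the threshold $t'$, and $t'\lesssim k$. Since $J_t(\lambda',\theta')\le0\le J_{t'}(\lambda',\theta')$, we have $t'\ge t$. The lower bound already proved gives
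\[
T(n,k,\epsilon)\ge T(n,k,t'/n)\gtrsim\frac{e^{-C\lambda'k}}{1+\lambda'\sqrt k}.
\]
Letting $\lambda'\to0$ completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:pre}}\label{app:pre}

\subsection{The case $k\ge4$}

Take $\lambda=1$ and let $\theta$ attain the minimum in \eqref{eq:Zmin}. Then $km=n$ and $e^{-J_t(1,\theta)}=Ze^{-t}$. For $k\ge k_0$, the upper bound for every $t$ follows from \eqref{eq:tilt} and Section~\ref{sec:up}. For $k<k_0$ it follows from \eqref{eq:small}, because then $Z\asymp n^{k/2}$.

By \eqref{eq:opt}, this point maximizes $J_t$ for all $t\ge k\bar h$, and \eqref{eq:mom} gives $k\bar h/n=\log(1+k/n)+O(1)$. At $t=k\bar h$ we have $R\asymp1$. So Theorem~\ref{thm:main} and \eqref{eq:Psi} give the matching lower bound.

\subsection{The case $k=3$}

\textbf{Lower bound.} We may assume that $n$ is large. Take $P$ uniform, and use \eqref{eq:chain} with $t=A(0)=n\log\frac32$. For $1\le l\le\sqrt n$ we have $t-A(l)=n\mathsf H(l/n)-l\log2\asymp l\log n$. By \eqref{eq:shell} with $r=2$,
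\[
f^*(n,3)\gtrsim\omega_n\{t\le L\le t+1\}\gtrsim\sum_{1\le l\le\sqrt n}\frac1{\sqrt l\,\sqrt{l\log n}}\asymp\sqrt{\log n}.
\]

\textbf{Upper bound.} It suffices to bound $\sum w(x_1)w(x_2)$ over the types with $x_1\le x_2\le x_3$ and $t\le L\le t+1$, uniformly in $P$ and $t$. Regard $L$ as a function of $(x_1,x_2)$. Types with $x_1=0$ contribute $O(1)$ by Lemma~\ref{lem:bin}(a). Fix a large constant $K$. We shall use that, for every real $b$,
\begin{equation}\label{eq:dy}
\sum_{X\in\{1,2,4,\dots\},\ X\le n}(1+|\log X-b|)^{-1/2}\lesssim\sqrt{\log(n+1)}.
\end{equation}

\emph{Types with $|\partial_2L|\le K$.} Let $A$ be the binary statistic of the first symbol. By Lemma~\ref{lem:bin}(b), these types contribute at most a constant times
\[
\sum_{1\le l\le n/3,\ A(l)\le t+1}w(l)\,(1+|t-A(l)|)^{-1/2}.
\]
By the same lemma, the terms with $|A'(l)|\le1$ sum to
\[
\lesssim\sum_{0\le j\le t+1}(1+j)^{-1/2}(1+|t-j|)^{-1/2}\lesssim1.
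\]
For the other $l\in[X,2X)$ we have $|A'(l)|\gtrsim\gamma_X=1+|\log X-b|$, where $b=\log\frac{np_1}{1-p_1}$. On each monotone branch their values $A(l)$ are spaced by $\gtrsim\gamma_X$. So they contribute
\[
\lesssim X^{-1/2}\Big(1+\sum_{1\le j\le X}(j\gamma_X)^{-1/2}\Big)\lesssim X^{-1/2}+\gamma_X^{-1/2}.
\]
Now sum over $X$ by \eqref{eq:dy}.

\emph{Types with $|\partial_2L|>K$.} Group them into dyadic boxes $X_i\le x_i<2X_i$, and put $\zeta=X_2/X_1\ge1$. Each $x_1$ allows $O(1)$ values of $x_2$, so a box contributes $O(\zeta^{-1/2})$.

For a second bound, consider the polygon $\Pi=\{X_i/2\le x_i\le3X_i\ (i=1,2),\ x_3\ge n/4\}$. On $\Pi$,
\[
\partial_iL=g_i+O(1),\qquad g_i=\log\frac{X_ip_3}{np_i}.
\]
If the box is occupied, then $|g_2|\ge K/2$. Let $g=\max(|g_1|,|g_2|)$, and take a coordinate attaining this maximum as the dependent variable. Each type in the box is within $2/g$, in that coordinate, of the curve $\{L=t\}\cap\Pi$. By strict convexity this curve meets each side of $\Pi$ at most twice, so it consists of $O(1)$ graphs.

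Let $(y_1,y_2)$ be the tangent vector of such a graph, with independent component $1$. The second derivative of the graph has modulus
\[
\asymp\frac1g\Big(\frac{y_1^2}{x_1}+\frac{y_2^2}{x_2}+\frac{(y_1+y_2)^2}{x_3}\Big)\asymp\frac1g\Big(\frac{y_1^2}{X_1}+\frac{y_2^2}{X_2}\Big).
\]
Either $y_1=1$ and $|y_2|\lesssim1$, or $y_2=1$ and $|y_1|\asymp|g_2|/g$. In both cases this modulus has a constant order $\mu$ on $\Pi$, with $1/(gX_2)\lesssim\mu\lesssim1/X_1$. By Lemma~\ref{lem:vdc}(c), the box contains $O(X_2X_1^{-1/3}+X_2/g)$ of our types. Its contribution is therefore
\[
\lesssim\min\big\{\zeta^{-1/2},\ \zeta^{5/6}X_2^{-1/3}+\zeta^{1/2}/|g_2|\big\}.
\]
Summing over dyadic $\zeta$ gives $O(X_2^{-1/8}+|g_2|^{-1/2})$. Summing over $X_2$ by \eqref{eq:dy} completes the proof.\qed

\section{Auxiliary lemmas}\label{app:aux}

\begin{lemma}\label{lem:bin}
Let $A(l)=nD((\frac ln,1-\frac ln)\|(p,1-p))$, with $A'(0)=-\infty$. For $\rho\ge1$ and real $u$, let $\mathcal J$ be the set of integers $l\in[0,n/2]$ with $|A(l)-u|\le\rho$.
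\begin{enumerate}
\item[(a)] $\sum_{l\in\mathcal J}w(l)\lesssim\sqrt\rho$.
\item[(b)] $\sum_{l\in\mathcal J,\ |A'(l)|\le K}w(l)\le C_K\,\rho/\sqrt{\rho+|u|}$ for each fixed $K$.
\item[(c)] At most $C\rho$ points of $\mathcal J$ have $|A'(l)|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each monotone branch of the convex function $A$, the real $l$ satisfying the stated conditions form an interval $[a,b]$. Part (c) is immediate. Since $A''(l)\ge1/l$,
\[
2\rho\ge\frac{(b-a)^2}{2b}\ge\frac{(\sqrt b-\sqrt a)^2}2,
\]
and (a) follows from \eqref{eq:basic}.

For (b) we may assume $u\ge2\rho$, by (a). The quantity $A(l)/n$ is the first-order Taylor remainder of $\log(1+e^x)$, expanded at the logit of $l/n$ and evaluated at the logit of $p$. These points are $|A'(l)|\le K$ apart, and between them the second derivative is at most $e^Kl/n$. So $u\le2A(l)\le e^KlA'(l)^2$. With constants depending on $K$, this gives $a\gtrsim u$ and $|\mathrm dA/\mathrm d\sqrt l|\gtrsim\sqrt u$. Hence $w(a)+\sqrt b-\sqrt a\lesssim\rho/\sqrt u$.
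\end{proof}

The next lemma is a form of Cram\'er's doubling argument for characteristic functions \cite{Pet75}.

\begin{lemma}\label{lem:dbl}
Let $\Gamma(\tau)=\sum_l|\hat\mu_l(\tau)|$, where the $\mu_l$ are positive measures on $\mathbb R$ of combined mass at most $1$. Suppose that $\Gamma(\tau)\le K(b|\tau|)^{-1/4}$ for $|\tau|\le\tau_0$, where $K,\tau_0\ge1$ and $b\ge2(2K)^4$. Then $\Gamma(\tau)\le(1+b^2\tau^2)^{-c_K}$ for $|\tau|\le\tau_0$, where $c_K>0$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $y_0=(2K)^4$. For $b|\tau|\ge y_0$ we have $\Gamma(\tau)\le\frac12(y_0/(b|\tau|))^{1/4}$, which suffices. Next, integrate $1-\cos(2\tau x-2\gamma_l)\le4(1-\cos(\tau x-\gamma_l))$ against $\mu_l$, where $\gamma_l=\arg\hat\mu_l(\tau)$, and sum over $l$. This gives $1-\Gamma(2\tau)\le4(1-\Gamma(\tau))$. If $0<b|\tau|<y_0$, choose $j$ with $y_0\le2^jb|\tau|<2y_0$. Then $1-\Gamma(\tau)\ge4^{-j}/2\ge b^2\tau^2/(8y_0^2)$.
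\end{proof}

The last two lemmas are known results.

\begin{lemma}[Mittag-Leffler function; see \cite{GKMR14}]\label{lem:ML}
For $0<s<1$ and $x\ge0$,
\[
\sum_{j\ge0}\frac{x^{sj}}{\Gamma(sj+1)}=\frac{e^x}s-G(x),\qquad G(x)=\frac{\sin\pi s}\pi\int_0^\infty\frac{e^{-xr}\,r^{s-1}}{r^{2s}-2r^s\cos\pi s+1}\dd r.
\]
In particular $G$ is positive, convex and strictly decreasing, and $x|G'(x)|\le G(0)=(1-s)/s$.
\end{lemma}

\begin{lemma}\label{lem:vdc}
Let $\chi$ be a real $C^2$ function on an interval of length at most $X$, where $X\ge1$. Let $j$ range over the integers in this interval.
\begin{enumerate}
\item[(a)] (van der Corput; \cite[Theorem 2.2]{GK91}) If $|\chi''|\asymp\mu$, then $|\sum_je^{i\chi(j)}|\lesssim X\mu^{1/2}+\mu^{-1/2}$.
\item[(b)] (Kusmin--Landau; \cite[Theorem 2.1]{GK91}) If $\chi'$ is monotone and $\|\chi'\|\ge\delta>0$ throughout, then $|\sum_je^{i\chi(j)}|\lesssim1/\delta$.
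\item[(c)] (Branton--Sargos \cite{BS94}; see also \cite[Theorem 3.3]{Zha24}) If $|\chi''|\asymp\mu$ and $0<\delta<\frac14$, then the number of $j$ for which $\chi(j)$ is within $\delta$ of an integer is $\lesssim X\mu^{1/3}+X\delta+\sqrt{\delta/\mu}+1$.
\end{enumerate}
\end{lemma}

\end{document}
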